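\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
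\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title[Conjugation of connected subgroups]
{Conjugation of connected subgroups\\ over real fields of optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic 0.
We prove that two connected $k$-subgroups of $\GL_n$ which become conjugate over an
algebraic closure do so over an extension of degree at most $n!$.
If $k\subset\R$ and the subgroups are conjugate over $\R$, the extension can be chosen real.
The bound is attained for every $n$ over every number field.
For a semisimple group of rank $r$ over a number field, with Weyl group $W$,
the optimal bound lies between $|W|$ and $c^r|W|$.
Finally, for large $r$, the optimal bound in the theorem of Borovoi, Daw, and Ren
on semisimple subgroups over real number fields,
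taken over all connected groups of semisimple rank at most $r$, is exactly $2\cdot r!$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All algebraic groups below are linear, and semisimple groups are understood to be connected.

Let $k$ be a field of characteristic 0.
Let $\Omega$ be either an algebraic closure $\kbar$ of $k$, or a local field containing $k$ as a dense subfield.
Thus we allow $\Omega=\R$ with any subfield $k\subset\R$, and any completion of a number field $k$.
Two $k$-subgroups of a $k$-group $G$ are \emph{conjugate over} a field $K\supset k$
if some element of $G(K)$ conjugates one to the other.
We denote by $d_\Omega(G)$ the least $d\le\infty$ with the following property:
any two connected $k$-subgroups of $G$ that are conjugate over $\Omega$
are conjugate over a field $K$ such that
\[ k\subset K\subset\Omega,\qquad [K:k]\le d. \]
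Allowing only semisimple subgroups, we obtain a number $d^{\rm ss}_\Omega(G)\le d_\Omega(G)$.

Borovoi, Daw, and Ren \cite{BDR} proved that $d^{\rm ss}_\kbar(G)$ is bounded in terms of $G_\kbar$,
and that so is $d^{\rm ss}_\R(G)$ when $k\subset\R$ is a number field.
Their argument needs the finiteness of the set of conjugacy classes of semisimple subgroups,
which fails for connected subgroups.
It passes through a finite subgroup constructed by Lucchini Arteche \cite{LA},
and the real bound that it produces grows at least doubly exponentially with the rank.

Our first result removes the semisimplicity assumption
and finds the exact bound for $\GL_n$ and $\SL_n$.

\begin{theorem}\label{t:GL}
For all $k$, $\Omega$, and $n\ge1$ we have
\[ d_\Omega(\GL_{n,k})\le n!\,,\qquad d_\Omega(\SL_{n,k})\le n\cdot n!\,. \]
If $k$ is a number field, then both inequalities are equalities.
\end{theorem}

For other groups we have the following theorem.

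\begin{theorem}\label{t:gen}
{\rm(i)} For every $k$-group $G$, the number $d_\Omega(G)$ is bounded in terms of $G_\kbar$ alone.

{\rm(ii)} There is an absolute constant $c$ such that $d_\Omega(G)\le c^r\,|W|$
for every semisimple $k$-group $G$ of rank $r$ with Weyl group $W$.
If $k$ is a number field, then also $d_\Omega(G)\ge|W|$.
\end{theorem}

In the original setting of \cite{BDR} we determine the best bound in terms of the rank.

\begin{theorem}\label{t:ss}
There is an absolute constant $r_0$ with the following property.
Let $k\subset\R$ be a number field and let $r\ge r_0$.
Then the maximum of $d^{\rm ss}_\R(G)$, taken over all connected $k$-groups $G$
of semisimple rank at most $r$, equals $2\cdot r!$.
\end{theorem}

We do not compute $r_0$. The exact value of $d_\Omega(G)$ for a general semisimple group is also left open.

Theorem \ref{t:gen}(i) is proved in Section \ref{s:red}.
The other upper bounds are proved in Sections \ref{s:GL}, \ref{s:gen}, and \ref{s:ss},
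and all the lower bounds in Section \ref{s:lower}.
We bound the degree of the field by the degree, as an affine variety, of the normalizer of a torus
(Proposition \ref{p:M}); this treats all $\Omega$ at once.
The hardest step is Proposition \ref{p:system}, which yields $n!$ for every $n$ and not only for large $n$.
Except in Theorem \ref{t:gen}(i), the upper bounds use a theorem of Collins \cite{Co},
and hence the classification of finite simple groups.

\medskip\noindent
\emph{Related work.}
Jordan's theorem and B\'ezout's inequality were combined, in order to bound degrees of algebraic groups,
by Amzallag, Minchenko, and Pogudin \cite{AMP}.
Lemma \ref{l:diag} is a sharper form of one of their steps.
Splitting fields of torsors under connected reductive groups over number fields
are studied by Borovoi and Reichstein \cite{BR} and by Borovoi \cite{Bo};
Lemma \ref{l:adj} is a simple estimate of that kind.

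\begin{remark}
The subgroups must be connected.
For $m\ge3$, let $H_a\subset\GL_{2,\Q}$ consist of the matrices
$\left(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\right)$ with $x^m=y^m$ and
$\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$ with $x^m=ay^m$.
A matrix conjugating $H_1$ to $H_2$ is monomial,
so these groups are conjugate over $K$ exactly when $2\in K^{\times 2m}$.
Also, ``real'' cannot be replaced by ``totally real''.
The subgroups $\SO(x^2+y^2+z^2)$ and $\SO(x^2+y^2+2z^2)$ of $\SL_{3,\Q}$ are conjugate over $\R$,
and a comparison of determinants shows that $2$ is a cube in any field over which they are conjugate.
\end{remark}

\begin{notation*}
We write $\sN$ and $\sZ$ for normalizers and centralizers, $Z(G)$ for the center,
$R_u(G)$ for the unipotent radical, and $\Sym_b$, $\Alt_b$ for the symmetric and alternating groups.
Ranks and Weyl groups are taken over $\kbar$.
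The letter $c$ denotes absolute constants, not always the same.
The degree of a locally closed subset of an affine space is the sum of the degrees
of its irreducible components over $\kbar$.
It is multiplicative for products and satisfies B\'ezout's inequality
$\deg(X\cap X')\le\deg X\cdot\deg X'$; see Heintz \cite{He}.
The degree of a subgroup $M\subset\GL(V)$ is computed in $\End V$.
If $A\subset M$ is a closed subgroup of finite index, then $\deg M=[M:A]\deg A$.
\end{notation*}

\section{Points of bounded degree on torsors}\label{s:points}

For a smooth $k$-variety $X$, we give $X(\Omega)$ the Zariski topology if $\Omega=\kbar$,
and the analytic topology if $\Omega$ is local.
In both cases smooth morphisms induce open maps, and $k^m$ is dense in $\Omega^m$.
Let $\delta(X)$ be the least $d$ such that the points of degree at most $d$ over $k$ are dense in $X(\Omega)$.
We use the same notation over finite extensions $K$ of $k$ in $\Omega$.

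\begin{lemma}\label{l:fib}
Let $X\to B$ be a smooth morphism of smooth $k$-varieties.
Assume that $\delta(X_b)\le e$ for every finite extension $K$ of $k$ in $\Omega$ and every $b\in B(K)$.
Then $\delta(X)\le e\,\delta(B)$.
\end{lemma}

\begin{proof}
The image of a nonempty open set $\mathcal U\subset X(\Omega)$ is open,
so it contains a point $b$ of degree at most $\delta(B)$.
Then $\mathcal U\cap X_b(\Omega)$ contains a point of degree at most $e$ over $k(b)$.
\end{proof}

\begin{lemma}\label{l:deg}
If $Y$ is a torsor under a $k$-subgroup $N\subset\GL(V)$, then $\delta(Y)\le\deg N$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, $Y$ embeds into $\GL(V)$ and becomes a coset of $N$ over $\kbar$.
Let $\mathcal U\subset Y(\Omega)$ be open and nonempty.
After shrinking $\mathcal U$, we find a coordinate projection $p\colon Y\to\mathbb A^{\dim N}$
that is \'etale along $\mathcal U$.
The open set $p(\mathcal U)$ contains a $k$-point $a$.
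The isolated points of $p^{-1}(a)$ are permuted by the Galois group,
and by B\'ezout's inequality there are at most $\deg N$ of them. One of them lies in $\mathcal U$.
\end{proof}

\begin{subsec}\label{ss:M}
Let $N\subset\GL(V)$ be an algebraic group over $\kbar$.
By Mostow \cite{Mo}, there is a Levi decomposition $N=F\ltimes R_u(N)$,
and every reductive subgroup of $N$ is conjugate to a subgroup of $F$.
Choose a maximal torus $S$ of $F$ and set
\[ M=\sN_F(S),\qquad C=\sZ_F(S),\qquad \Gamma=M/C,\qquad s=\dim S. \]
Then $M^0=C^0=S$. With $U=\sZ_{R_u(N)}(S)$ we have $\sN_N(S)=M\ltimes U$ and $\sZ_N(S)=C\ltimes U$.
Up to conjugacy, $M$ depends only on $N$.
\end{subsec}

\begin{proposition}\label{p:M}
Let $Y$ be a torsor under a $k$-subgroup $N\subset\GL(V)$, and let $M$ be attached to $N_\kbar$ as above.
Then $\delta(Y)\le\deg M$.
\end{proposition}

\begin{proof}
We may take $S$ defined over $k$. Set $N_1=\sN_N(S)$.
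The quotient $Y/N_1$ is the variety of maximal tori of the twist of $N$ by $Y$.
By a theorem of Chevalley and Grothendieck (\cite{SGA3}, XIV, Theorem 6.1) it is $k$-rational,
so $\delta(Y/N_1)=1$.
A fiber $Y_1$ of $Y\to Y/N_1$ is an $N_1$-torsor, and $Y_1/N_1^0$ has $[M:S]$ geometric points.
The fibers of $Y_1\to Y_1/N_1^0$ are torsors under $S\times U$,
that is, products of an $S$-torsor and an affine space.
Lemmas \ref{l:fib} and \ref{l:deg} give $\delta(Y)\le[M:S]\deg S=\deg M$.
\end{proof}

\section{Reductions}\label{s:red}

\begin{subsec}\label{ss:Y}
Let $H,H'\subset G$ be connected $k$-subgroups that are conjugate over $\Omega$. Set
\[ \hh=\Lie H,\qquad N=\sN_G(H),\qquad Y=\{g\in G\mid gHg^{-1}=H'\}. \]
Then $N$ is the stabilizer of $\hh$, and $Y$ is an $N$-torsor with $Y(\Omega)\ne\varnothing$.
For the upper bounds it is therefore enough to estimate $\delta(Y)$.
\end{subsec}

\begin{subsec}\emph{Proof of Theorem \ref{t:gen}(i).}
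By a theorem of Jordan, $\GL_z(\Z)$ has finitely many conjugacy classes of finite subgroups.
For a representative of each class choose a finite stable set generating $\Z^z$.
Every $z$-dimensional torus has a faithful representation, defined over its ground field,
whose weights form one of these sets.
By Lemma \ref{l:deg}, its torsors satisfy $\delta\le\tau(z)$ for some function $\tau$.

Let $Z=\ker\Ad\subset N$. The group $Z^0$ is the product of a torus, say of dimension $z$, and a vector group.
The quotient $Y/Z$ is a torsor under $\Ad N$,
which is the intersection of $\Ad G$ with the linear space $\{x\mid x\hh\subset\hh\}$.
By Lemmas \ref{l:fib} and \ref{l:deg},
\[ \delta(Y)\le[Z:Z^0]\cdot\tau(z)\cdot\deg\Ad G, \]
and the right-hand side depends only on $G_\kbar$. \qed
\end{subsec}

\begin{subsec}\label{ss:L}
In the rest of this section we work over $\kbar$ and apply \ref{ss:M} to $N=\sN_G(H)$.
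Since $H$ is normal in $N$, the group $L=H\cap F$ is a Levi subgroup of $H$,
and $T_L=(S\cap L)^0$ is a maximal torus of $L$.
We have $\hh=\fl\oplus\fu$, where $\fl=\Lie L$ and $\fu=\Lie R_u(H)\subset\Lie R_u(N)$.
The group $C$ fixes $\Lie T_L$ pointwise, and it stabilizes $\fu$ and each root space of $\fl$.
\end{subsec}

\begin{lemma}\label{l:diag}
Let $A\subset M$ be a closed abelian subgroup of finite index.
\begin{enumerate}
\item[(i)] If $G=\GL(V)$ and $V$ is a direct sum of $a$ nonzero subspaces
on which $A$ acts by scalars, then $\deg A\le2^{a-s}$.
\item[(ii)] If $A$ lies in a closed subgroup $B\subset G$, then $\deg\Ad A\le\deg\Ad B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $D$ be the intersection of $N$ with the torus $\G_m^a$ of scalars on the summands.
Then $A\subset D$, and $D^0=S$ because $S$ is maximal.
Consider all the equations $x_i/x_j=x_p/x_q$ that hold on $D$.
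An element of $\G_m^a$ satisfying them acts by a scalar on each weight space of $D$ in $\End V$.
So it stabilizes $\hh$ and lies in $D$.
Thus $a-s$ of these equations define a group in which $D$ has finite index.
They are quadrics, and (i) follows.

(ii) The linear span of $\Ad A$ is a commutative algebra of semisimple operators preserving $\hh$.
Its intersection $D$ with $\Ad B$ is a diagonalizable subgroup of $\Ad N$, so $D^0=\Ad S$.
Hence $\deg\Ad A\le\deg D\le\deg\Ad B$.
\end{proof}

\begin{lemma}\label{l:env}
Let $V=U\oplus U'$. Let $Q\subset\GL(U)\subset\GL(V)$ be a nonabelian closed subgroup with $Q^0$ reductive.
There is a connected reductive group $\Delta\subset\GL(U)$, not centralizing $Q$, which
\begin{enumerate}
\item[(i)] fixes every $Q$-invariant endomorphism of $V$ and every $Q$-invariant bilinear form on $V$;
\item[(ii)] stabilizes every $Q$-stable subspace of $\End V$ whose elements have zero component in $\End U$.
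\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset U$ be an irreducible $Q$-module of dimension at least 2.
If $E\simeq E^*$, let $\Delta$ be the special orthogonal or symplectic group of the invariant form on $E$.
Otherwise let $\Delta=\GL(E)$.
On an arbitrary $Q$-module, let $\Delta$ act through $E$ and $E^*$
on the corresponding isotypic components, and trivially on the others.
This construction respects homomorphisms, direct sums, and duals, which gives (i).
The endomorphisms of $V$ with zero component in $\End U$ form a $\GL(U)$-module
that is a sum of copies of $U$, $U^*$, and the trivial module, which gives (ii).
Finally, $\Delta$ does not act on $E$ by scalars, so it does not centralize $Q$.
\end{proof}

\section{Abelian subgroups of small index}\label{s:finite}

In this section the ground field is $\kbar$.
An irreducible representation is \emph{primitive} if it has no decomposition
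into two or more subspaces (\emph{blocks}) permuted by the group.
By Clifford's theorem, a normal subgroup then acts isotypically,
and an abelian normal subgroup acts by scalars.
Let $J(e)$ be the largest order of a finite primitive subgroup of $\PGL_e$.
We quote three results.

\begin{proposition}\label{p:known}
{\rm(i) (Collins \cite{Co})} We have $J(e)\le(e+1)!$, with the exceptions
\begin{gather*}
J(2)=60,\quad J(3)=360,\quad J(4)=J(5)=25920,\quad J(6)=6531840,\\
J(7)=1451520,\quad J(8)=348364800,\quad J(9)=4199040,\\
J(12)=448345497600.
\end{gather*}

{\rm(ii) (Blichfeldt \cite{Bl})} The finite primitive subgroups of $\PGL_2$ are $\Alt_4$, $\Sym_4$, $\Alt_5$.
Those of $\PGL_3$ have orders $36$, $60$, $72$, $168$, $216$, $360$.

{\rm(iii) (Bochert; see \cite{DM}, Theorem 3.3B)} A primitive permutation group of degree $b$
that does not contain $\Alt_b$ has index at least $\lceil b/2\rceil!$ in $\Sym_b$.
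\end{proposition}

It follows from (i) that $J(e)\le6^e e!$ for all $e$, and that $2^eJ(e)\le(2e)!$ for $e\ge5$.

\begin{lemma}\label{l:jordan}
A closed subgroup of $\GL_m$ whose identity component is a torus
has a diagonalizable closed subgroup of index at most $6^m m!$.
\end{lemma}

\begin{proof}
We may assume the group irreducible.
It then permutes $b\ge1$ blocks of dimension $e=m/b$, each primitive under its stabilizer.
The identity component acts by scalars on the blocks.
The subgroup of all elements that do so has index at most $b!\,J(e)^b\le6^m\,b!\,e!^b\le6^m m!$.
\end{proof}

\begin{subsec}
Set $\rho_1=4$, $\rho_2=6$, $\rho_3=7$, and $\rho_\nu=\nu+3$ for $\nu\ge4$.
This sequence is nondecreasing, and $\nu+3\le\rho_\nu\le\nu+4$.
Set $\Psi(\nu)=\rho_1\cdots\rho_\nu$. The values for $\nu=0,\dots,8$ are
\[ 1,\ 4,\ 24,\ 168,\ 1176,\ 9408,\ 84672,\ 846720,\ 9313920. \]
We have $4\Psi(\nu)\le(\nu+3)!$ for all $\nu$, and $\Psi(\nu)\ge(\nu+2)!$ for $\nu\ge2$. Moreover,
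\begin{align}
J(e)\le(2e)!&\le\Psi(2e-2) &&(e\ge3),\label{e:1}\\
2^{b-1}J(e)&\le\Psi(b+e-2) &&(e\ge2,\ b\ge e+2),\label{e:2}\\
m^2J(e)&\le\Psi(m+e-2) &&(e\ge2,\ m\ge\max(e,5)).\label{e:3}
\end{align}
Indeed, it suffices to check the least values of $b$ and $m$.
For $e\le4$ use the listed values, and for $e\ge5$ use $e^2J(e)\le2^eJ(e)\le(2e)!$.
\end{subsec}

\begin{subsec}\label{ss:system}
A \emph{system} consists of an algebraic group $C$ whose identity component is a central torus,
and of nonzero $C$-modules $U_1,\dots,U_t$ with faithful direct sum, such that:
\begin{enumerate}
\item[(a)] for each $i$, the subgroup $Q_i$ acting trivially on all $U_j$ with $j\ne i$ is abelian;
\item[(b)] $C$ has no subgroup isomorphic to $\SL_2(\mathbb F_5)$
all of whose irreducible constituents in $\bigoplus U_i$ have dimension at most 2.
\end{enumerate}
Its \emph{excess} is $\nu=\sum(\dim U_i-1)$.

A \emph{refinement} consists of a closed subgroup $C'\subset C$ of finite index
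and isomorphisms of $C'$-modules $U_i\simeq\bigoplus_l U_{il}^{\oplus m_{il}}$,
where $U_{il}\ne0$ and $m_{il}\ge1$.
The group $C'$ and the modules $U_{il}$, each taken once, form a system.
If it has $t'$ modules and excess $\nu'$, we say that the refinement has
\[ \text{\emph{cost}}\ \ [C:C']\,2^{t'-t}\qquad\text{and}\qquad\text{\emph{gain}}\ \ \nu-\nu'. \]
Refinements can be composed, and their costs multiply.

When all the $U_i$ are irreducible, we let $C_i$ be the kernel of $C\to\PGL(U_i)$,
and we set $Z=\bigcap C_i$. Then $Z$ is central, and $\overline C_i=C/C_i$ is finite.
\end{subsec}

\begin{lemma}\label{l:A5}
If all the modules of a system are irreducible of dimension at most $2$,
then no $\overline C_i$ is isomorphic to $\Alt_5$.
\end{lemma}

\begin{proof}
Each $\overline C_i$ is solvable or isomorphic to $\Alt_5$.
If the second case occurs, the last term of the derived series of $C/Z$
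is a subdirect product of copies of $\Alt_5$, hence a direct power of $\Alt_5$.
The preimage in $C$ of one factor has derived group $\SL_2(\mathbb F_5)$,
since $\Alt_5$ has no nontrivial representation of dimension 2. This contradicts (b).
\end{proof}

\begin{proposition}\label{p:system}
A system of excess $\nu$ has a refinement of excess $0$ and of cost at most $\Psi(\nu)$.
\end{proposition}

\begin{proof}
Let $\nu\ge1$. Call a refinement of gain $\gamma\ge1$ \emph{good}
if its cost is at most $\rho_\nu\rho_{\nu-1}\cdots\rho_{\nu-\gamma+1}$.
This holds in particular when the cost is at most $\Psi(\gamma)$.
By induction on $\nu$, it suffices to find a good refinement.
Splitting a reducible $U_i$ in two has cost 2 and gain 1.
So we assume that all the $U_i$ are irreducible.

\smallskip
\emph{Case 1: some $U_i$ is imprimitive.}
Choose $i$ and a decomposition of $U_i$ into $b\ge2$ blocks so that $b$ is as small as possible.
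The group $P\subset\Sym_b$ induced on the blocks is primitive.
The kernel of $C\to P$ gives a refinement of cost $2^{b-1}|P|$ and gain $b-1$.

This refinement is good for $b\le3$.
For $b=4$ its cost is at most $192<\rho_4\rho_3\rho_2$, so it is good if $\nu\ge4$.
If $b=4$ and $\nu=3$, the other $U_j$ are lines, and $[C,C]\subset Q_i$ is abelian.
Then $P\ne\Sym_4$, and the cost is at most $96<\Psi(3)$.
If $b\ge5$ and $P\not\supset\Alt_b$, the cost is at most
$2^{b-1}b!/\lceil b/2\rceil!\le6\cdot b!\le\Psi(b-1)$.

Now let $b\ge5$ and $P\supset\Alt_b$.
The stabilizer of one block gives a refinement of cost $2b$ and gain 1.
So we may assume that $2b>\nu+3$.
The group $\bigcap_{j\ne i}C_j$ is solvable, since its derived group lies in $Q_i$.
If the image in $P$ of every $C_j$ with $j\ne i$ contained $\Alt_b$,
then, by taking iterated commutators, so would the image of their intersection.
Hence some $C_j$ with $j\ne i$ has trivial image in $P$.
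Set $e=\dim U_j$. Then $e\ge2$ and $b+e-2\le\nu\le2b-4$, so $e\le b-2$.
By the minimality of $b$, the module $U_j$ is primitive.
Thus $C_j$ gives a refinement of cost at most $2^{b-1}J(e)$ and gain $b+e-2$.
It is good by \eqref{e:2}.

\smallskip
From now on all the $U_i$ are primitive. We claim that
\begin{equation}\label{e:red}
\textstyle\bigcap_{j\ne i}C_j=Z\quad\text{for every }i.
\end{equation}
Indeed, $Q_i$ is abelian and normal, so it acts on $U_i$ by scalars.
If $x$ belongs to the left-hand side, then $[x,C]\subset Q_i$.
So $x$ and the scalars generate an abelian subgroup of $\GL(U_i)$ normalized by $C$,
and $x$ is scalar on $U_i$.

Let $U_1$ have the largest dimension $m\ge2$,
and let $X$ be a minimal normal subgroup of $\overline C_1$.

\smallskip
\emph{Case 2: the preimage of $X$ is reducible on $U_1$.}
By Clifford's theorem, $U_1=U'\otimes U''$ and $\overline C_1\subset\PGL(U')\times\PGL(U'')$,
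where $2\le e=\dim U'\le\dim U''$. Both projections are primitive.
The kernel of $C\to\PGL(U')$ gives a refinement of cost at most $J(e)$ and gain $m-m/e\ge2e-2$.
It is good if $e\ge3$, by \eqref{e:1}.
It is also good if $e=2$ and $m\ge6$, because $60<\Psi(3)$,
and if $m=4$ and $\nu\ge6$, because $60<\rho_6\rho_5$.
If $m=4$ and $\nu\le5$, then \eqref{e:red} gives
$[C:Z]\le\prod_{j\ge2}|\overline C_j|\le60^{\nu-3}\le\Psi(\nu)$, and we pass to $Z$.

\smallskip
\emph{Case 3: the preimage of $X$ is irreducible on $U_1$.}
The elements of the centralizer of $X$ in $\PGL(U_1)$ are represented by eigenvectors of $X$ in $\End U_1$.
By Schur's lemma, distinct elements give distinct characters of $X$.
If $X$ is nonabelian, then it is perfect, and the centralizer is trivial.
If $X$ is abelian, then the centralizer is $X$ and $|X|=m^2$, because the preimage of $X$ spans $\End U_1$.

By \eqref{e:red} and the Jordan--H\"older theorem,
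$X$ is $C$-isomorphic to a chief factor of some $\overline C_j$ with $j\ne1$, say of $\overline C_2$.
Set $e=\dim U_2$, so that $2\le e\le m$.
The group $C_2$ centralizes $X$.
Hence either its image in $\overline C_1$ is trivial, or this image is $X$ and $X$ is abelian.
Consider the refinement given by $C_1\cap C_2$, which has gain $m+e-2$.

If the image is trivial, the cost is $|\overline C_2|$.
The refinement is good by \eqref{e:1} if $e\ge3$, by $60<\Psi(3)$ if $e=2<m$,
and by Lemma \ref{l:A5} if $m=2$.

If the image is $X$, the cost is $m^2|\overline C_2|$.
For $m\ge5$ the refinement is good by \eqref{e:3}. Let $m\le4$.
Now $X$ is a chief factor of $C$ lying between $Z$ and $C_2$.
By \eqref{e:red} it also occurs in a third group, say in $\overline C_3$.
So $m^2$ divides $|\overline C_2|$ and $|\overline C_3|$,
and Proposition \ref{p:known}(ii) shows that $\dim U_2=\dim U_3=m$. Thus $\nu\ge3m-3$.
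For $m=4$ and $m=3$ the refinement is good, because
\[ 16\cdot25920<665280=\rho_9\cdots\rho_4,\qquad 9\cdot360<3528=\rho_6\cdots\rho_3. \]
For $m=2$ the group $C/(C_1\cap C_2)$ has order 48 or 96, by Lemma \ref{l:A5}.
If $\nu=3$, then $C_1\cap C_2=Z$ by \eqref{e:red}, and $96<\Psi(3)$.
If $\nu\ge4$, take the preimage of a Sylow 2-subgroup of this group.
Its images in $\overline C_1$ and $\overline C_2$ are dihedral.
So a subgroup of index at most 12 in $C$ is diagonalizable on $U_1$ and $U_2$.
This gives gain 2 at cost at most $48<\rho_4\rho_3$.
\end{proof}

\section{Conjugation in the general linear group}\label{s:GL}

In this section we prove the upper bounds of Theorem \ref{t:GL}. They come from a geometric statement.

\begin{theorem}\label{t:GL-bis}
Let $V$ be an $n$-dimensional vector space over $\kbar$, let $H\subset\GL(V)$ be a connected subgroup,
and let $M$ be attached to $N=\sN_{\GL(V)}(H)$ as in \ref{ss:M}. Then $\deg M\le n!$.
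\end{theorem}

We keep the notation of \ref{ss:M} and \ref{ss:L}; thus $\deg M=|\Gamma|\deg C$.
Let $\Xi$ be the set of weights of $S$ in $V$. The group $\Gamma$ permutes $\Xi$,
and an element of $\Gamma$ is determined by the images of $s$ linearly independent weights.
Since $S$ contains the scalars, $\Xi$ lies in an affine hyperplane not passing through 0.

\begin{subsec}\emph{Proof of Theorem \ref{t:GL-bis} when $\fu=0$.}
An element of $C$ acts on $H$ as conjugation by an element of $T_L$.
The centralizer of $HS$ in $\GL(V)$ is the unit group of an algebra, so it is connected.
Hence $C=S$. With $w=|\Xi|$, Lemma \ref{l:diag}(i) gives
\[ \deg M\le|\Gamma|\,2^{w-s}\le\frac{w!}{(w-s)!}\,2^{w-s}\le2\cdot w!\,. \]
This suffices unless $s<w=n$. In that case $\Gamma$ is not 2-transitive on $\Xi$.
Otherwise the weights would be equidistant for an invariant Euclidean metric,
hence affinely independent, hence linearly independent.
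So some ordered pair of distinct weights has an orbit of size at most $n(n-1)/2$.
Including this pair among our $s$ independent weights, we halve the bound for $|\Gamma|$. \qed
\end{subsec}

From now on $\fu\ne0$. Let $\fv\subset\fl$ be the sum of the positive root spaces for some ordering.
Take a composition series of $V$ for the group $C\ltimes\exp(\fv\oplus\fu)$, and split it over $C$.
We obtain $V=U_1\oplus\dots\oplus U_t$, where the $U_i$ are irreducible $C$-modules, $t\ge2$, and
\[ \fu,\fv\subset\textstyle\bigoplus_{i<j}\Hom(U_j,U_i). \]

\begin{lemma}\label{l:C}
The group $C$ is the stabilizer of the pair $(\fu,\fv)$ in $\prod\GL(U_i)$.
Together with $U_1,\dots,U_t$ it forms a system, of excess $\nu=n-t$.
\end{lemma}

\begin{proof}
Let $C^*\supset C$ be this stabilizer.
It centralizes $S$, which acts on each $U_i$ by scalars.
So it multiplies each positive root vector $e_\alpha$ of $\fl$ by a scalar, and it fixes the coroot $h_\alpha$.
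The third member of an $\mathfrak{sl}_2$-triple in $\End V$ is determined by $e_\alpha$ and $h_\alpha$,
so $C^*$ also stabilizes the negative root spaces.
Hence $C^*\subset\sZ_N(S)\subset C\ltimes R_u(N)$.
As $V$ is a semisimple $C^*$-module, $C^*\cap R_u(N)=1$, and $C^*=C$.

If $Q_i$ were nonabelian, Lemma \ref{l:env} with $U=U_i$ would give
a connected noncentral subgroup of $C$. This proves (a).

Suppose that $E\simeq\SL_2(\mathbb F_5)$ violates (b).
Let $\sigma,\sigma'$ be its two irreducible representations of dimension 2.
They embed $E$ into $\SL_2\times\SL_2$, and the action of $E$ on each $U_i$ extends to this group.
The irreducible constituents of $\End V$ are among
\[ 1,\quad\sigma,\quad\sigma',\quad S^2\sigma,\quad S^2\sigma',\quad\sigma\otimes\sigma'. \]
These remain irreducible and pairwise nonisomorphic on $E$.
So $\SL_2\times\SL_2$ stabilizes $\fu$ and $\fv$, and its nontrivial image lies in the torus $C^0$.
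This is absurd.
\end{proof}

\begin{lemma}\label{l:Gamma}
We have $|\Gamma|\le(t-1)!$ and $2^{t-s}|\Gamma|\le4\,(t-1)!$.
\end{lemma}

\begin{proof}
The subspace $V'$ annihilated by $\fu$ is $N$-stable, nonzero, and proper.
The sets of weights $\Xi'$ of $V'$ and $\Xi''$ of $V/V'$ are nonempty and $\Gamma$-stable,
and $|\Xi'|+|\Xi''|\le t$.
If $s=t$, then $|\Gamma|\le|\Xi'|!\,|\Xi''|!\le(t-1)!$.

If $s<t$, we claim that $|\Gamma|\le(t-1)(t-2)\cdots(t-s)$. This is clear if $|\Xi|<t$.
Otherwise $\Xi'$ and $\Xi''$ are disjoint, and one of them, say $\Xi'$,
is not exhausted by our $s$ independent weights.
Choose the images of these weights in turn, beginning with those in $\Xi'$.
There are at most $t-i$ choices at the $i$-th step, which proves the claim.
It remains to note that $2^j/(j-1)!\le4$ for $j=t-s\ge1$.
\end{proof}

\begin{subsec}\emph{Proof of Theorem \ref{t:GL-bis} when $t\ge3$.}
By Proposition \ref{p:system} and Lemma \ref{l:diag}(i),
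\[ \deg M\le2^{t-s}\,|\Gamma|\,\Psi(\nu). \]
If $t\ge4$, then $2^{t-s}|\Gamma|\le t!$ and $\rho_i\le t+i$, whence $\deg M\le(t+\nu)!=n!$.
Let $t=3$. Then $|\Gamma|\le2$, and $\Gamma=1$ if $s=1$, because $S$ is then the group of scalars.
Hence $\deg M\le4\Psi(\nu)\le(\nu+3)!=n!$. \qed
\end{subsec}

\begin{subsec}\emph{Proof of Theorem \ref{t:GL-bis} when $t=2$.}
By Lemmas \ref{l:C} and \ref{l:Gamma}, we have $S=\G_m^2$, $\Gamma=1$, and $\deg M=[C:S]$.
Denote the two modules by $U$ and $U'$, of dimensions $m\le m'$.
Since $\fu,\fv\subset\Hom(U_2,U_1)$, the elements of $C$ acting trivially on $U$
form the unit group of a subalgebra of $\End U'$. This group is connected, so it lies in $S$.
Thus $C/S$ embeds into $\PGL(U)$.
If $U$ is primitive and $n\ne4$, then $[C:S]\le J(m)\le n!$.
If $U$ is primitive and $n=4$, then $[C:S]\le24$ by Lemma \ref{l:A5}.

Otherwise $U$ is a sum of $b\ge2$ blocks of dimension $e$, each primitive under its stabilizer.
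Set $J'(2)=24$, and $J'(e)=J(e)$ for $e\ne2$.
There is a subgroup $C'\supset S$ of $C$ acting by scalars on the summands
of a decomposition of $U$ into $a$ subspaces, with
\[ [C:C']\,2^{a-1}\le2^{b-1}\,b!\,J'(e)^b. \]
For $e\ne2$ we take the blocks as summands. For $e=2$ we split each block in two,
using that subgroups of $\Sym_4$ and $\Alt_5$ have cyclic subgroups of index at most 12.

The commutators of $C'$ are trivial on $U$, hence scalar on $U'$.
So an element of $C'$ is scalar on an irreducible $C'$-submodule of $U'$
if and only if it belongs to the center $A$ of $C'$.
As in Case 3 of Proposition \ref{p:system}, it follows that
all these submodules have the same dimension $h$, and that $[C':A]=h^2$.
By Lemma \ref{l:diag}(i),
\[ \deg M\le2^{b-1}\,b!\,J'(e)^b\cdot h^2\,2^{m'/h-1}. \]
If $h=m'=3$, then $e=1$ and $b\le3$, and this is at most $(b+3)!=n!$.
In all other cases $h^22^{m'/h-1}\le2^{m'}$. Since $m'\ge m=be$, it then suffices to prove that
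\[ 2^{b-1}\,b!\,J'(e)^b\,2^{be}\le(2be)!\,. \]
For $e=1$ this follows from $(2b)!/b!\ge3\cdot4^{b-1}$.
For $e\ge2$ we have $J'(e)\le(2e)!$ and $\binom{4e-1}{2e-1}\ge2^{2e+1}$, and so
\[ \frac{(2be)!}{(2e)!^{\,b}}=\prod_{j=2}^b j\binom{2ej-1}{2e-1}
   \ge b!\,2^{(2e+1)(b-1)}\ge b!\,2^{b-1}\,2^{be}. \]
This completes the proof of Theorem \ref{t:GL-bis}. \qed
\end{subsec}

\begin{subsec}\emph{Proof of the upper bounds in Theorem \ref{t:GL}.}
For $G=\GL_n$, Proposition \ref{p:M} and Theorem \ref{t:GL-bis} give $\delta(Y)\le n!$.
The map $Y(\Omega)\to(Y/\G_m)(\Omega)$ is surjective, so also $\delta(Y/\G_m)\le n!$.
The morphism $Y\cap\SL_n\to Y/\G_m$ is finite \'etale of degree $n$.
By Lemma \ref{l:fib}, $\delta(Y\cap\SL_n)\le n\cdot n!$. \qed
\end{subsec}

\section{Conjugation in a semisimple group}\label{s:gen}

In this section we prove the upper bound of Theorem \ref{t:gen}(ii).

\begin{subsec}\label{ss:prod}
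Since $|Z(G)|\le2^r$, Proposition \ref{p:M}, applied to $Y/Z(G)$, gives $\delta(Y)\le2^r\deg\Ad M$.
To estimate $\deg\Ad M$, we work over $\kbar$ and replace $G$ by an isogenous group $\prod G_j$.
Here each simple factor $G_j\subset\GL(V_j)$, of rank $r_j$, is $\SL(V_j)$, $\SO(V_j)$, $\Symp(V_j)$,
or an exceptional group in its adjoint representation.
The space $V=\bigoplus V_j$ has dimension at most $31r$.

If $T_j$ is a maximal torus of a classical factor, then $\Ad T_j$ is the image under a quadratic map
of the variety $x_1y_1=\dots=x_ly_l=1$, with $l\le r_j+1$.
By B\'ezout's inequality, $\deg\Ad T_j\le4^{r_j+1}$. Hence
\begin{equation}\label{e:B}
\deg\Ad B\le c^r
\end{equation}
whenever $B$ is the product of the exceptional factors and of maximal tori of the classical factors.
By Lemma \ref{l:diag}(ii), it remains to find a closed abelian subgroup $A\subset M$
of index at most $c^r|W|$ that lies in such a group $B$.
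\end{subsec}

\begin{subsec}\emph{Construction of $A$.}
For an orthogonal or symplectic factor, let $V_j^+$ be a maximal $N$-stable totally isotropic subspace of $V_j$,
of dimension $a_j$. Every $N$-submodule of $(V_j^+)^\perp/V_j^+$ is nondegenerate.
So this module is semisimple, and $\fu$ acts on it as zero.
Lift it to an $F$-stable subspace $V_j^0$.
The orthogonal complement of $V_j^0$ is isomorphic to $V_j^+\oplus(V_j^+)^*$ as an $F$-module.
The nonzero weights of $S$ in $V_j^0$ form at most $r_j-a_j$ opposite pairs.
By Lemma \ref{l:jordan}, a closed subgroup of $M$ of index at most
\[ 6^{a_j}a_j!\cdot2^{r_j-a_j}(r_j-a_j)!\le6^{r_j}r_j! \]
is diagonalizable on $V_j^+$ and fixes all these weights.
For the other factors we apply Lemma \ref{l:jordan} to $V_j$ itself.
The intersection $M_1$ of all these subgroups has index at most $c^r|W|$ in $M$.
It centralizes $S$, and it acts through an abelian group on an $F$-stable complement of $U=\bigoplus V_j^0$ in $V$.

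The group $Q=[M_1,M_1]$ lies in $\GL(U)$, and it centralizes $\fl$ by \ref{ss:L}.
Suppose that $Q$ is nonabelian, and take $\Delta$ as in Lemma \ref{l:env}.
Then $\Delta$ lies in $G$, centralizes $S$ and $\fl$, and stabilizes $\fu$.
It is thus a connected reductive subgroup of $\sZ_N(S)$, so it lies in $S$ and centralizes $Q$.
This contradiction shows that $Q$ is abelian.

Let $A_1\supset Q$ be a maximal abelian subgroup of $M_1$.
It contains $S$, and it is normal and equal to its centralizer in $M_1$.
So the abelian group $M_1/A_1$ permutes the weights of $A_1$ in $V$ faithfully,
and its order is at most $2^{\dim V}$.
Let $A$ be the common kernel of those weights of $A_1$ in $V$ that have order 2.
Then $[A_1:A]\le2^{\dim V}$.
Each orthogonal or symplectic $V_j$ is the orthogonal sum of a subspace on which $A$ acts trivially
and of pairs of dual totally isotropic weight spaces of $A_1$.
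Hence the image of $A$ in every classical factor lies in a maximal torus, as required. \qed
\end{subsec}

\section{Conjugation of semisimple subgroups\\ over a real number field}\label{s:ss}

In this section $k\subset\R$ is a number field and $\Omega=\R$.
We prove the upper bound of Theorem \ref{t:ss}.
We use the following results; see \cite{PR}, Theorems 6.4, 6.6, 6.22, and 7.7.
Torsors under simply connected semisimple groups over $p$-adic fields are trivial.
Torsors under simply connected or adjoint semisimple groups over number fields satisfy the Hasse principle.
For connected $G$, the group $G(k)$ is dense in $G(\R)$.
By the last result, a $G$-torsor $Y$ with a point over $K\subset\R$ has $\delta(Y)\le[K:k]$.

\begin{lemma}\label{l:adj}
Let $Y$ be a torsor under a semisimple $k$-group $G$ of rank $r\ge1$.
Then $\delta(Y)\le2$ if $G$ is simply connected, and $\delta(Y)\le c^r$ if $G$ is adjoint.
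\end{lemma}

\begin{proof}
We may assume that $Y(\R)\ne\varnothing$.
In the first case $Y$ has a point over $k(\sqrt a)$,
where $a$ is positive at the given real place and negative at all the others.

In the second case let $\mu$ be the fundamental group of $G$.
The Galois group acts on the character group $\hat\mu$ through permutations of the Dynkin diagram,
hence through a group of exponent dividing $l=\operatorname{lcm}(1,\dots,r)$.
Set $d=2l|\mu|$; then $d\le c^r$.
Let $v$ be a finite place, and let $K_1\subset K_2$ be the unramified extensions of $k_v$ of degrees $l$ and $d$.
The splitting field of $\hat\mu$ over $K_1$ is totally ramified.
Hence $\hat\mu(K_2)=\hat\mu(K_1)$, and the norm map between these groups is multiplication by $2|\mu|$, that is, zero.
By Tate duality (\cite{Se}, II.5.2), the restriction map $H^2(K_1,\mu)\to H^2(K_2,\mu)$ vanishes.
So over $K_2$ the torsor $Y$ lifts to the simply connected cover, and it is trivial.

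The torsor $Y$ has points over almost all $k_v$.
By weak approximation and Krasner's lemma, there is an extension $K\subset\R$ of $k$ of degree $d$
in which the remaining finite places are inert, and all of whose real places lie above the given one.
By the Hasse principle, $Y(K)\ne\varnothing$.
\end{proof}

\begin{subsec}
Let $G$ be semisimple and simply connected, with $G_\kbar=\prod G_j$ and $G_j$ simple of rank $r_j$.
Call $G_j$ \emph{large} if $r_j\ge9$. It is then classical, with natural module $V_j$.
Let $H\subset G$ be a semisimple $k$-subgroup.
Call a simple factor of $H_\kbar$ \emph{free} if it is the subgroup $\Symp(P)$
of a large factor $G_j=\Symp(V_j)$, for some nondegenerate plane $P\subset V_j$.
\end{subsec}

\begin{proposition}\label{p:nofree}
If $G$ has rank $r$ and $H$ has no free factor, then every torsor $Y$
under $N=\sN_G(H)$ satisfies $\delta(Y)\le(c\,r^{3/4})^r$.
\end{proposition}

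\begin{proof}
The group $N^0=H\cdot\sZ_G(H)^0$ is reductive. Its center $Z$ lies in a maximal torus $T$ of $G$.
The elements of $\Ad T$ fixing $\Lie N$ pointwise form a linear section of $\Ad T$,
in which $\Ad Z$ has finite index. So $\deg\Ad Z\le\deg\Ad T\le c^r$; see \ref{ss:prod}.
Apply Lemma \ref{l:adj} to $N^0/Z$, and Lemma \ref{l:deg} to $\Ad Z$.
Since $|Z(G)|\le2^r$, Lemma \ref{l:fib} gives $\delta(Y)\le c^r[N:N^0]$.

We estimate $[N:N^0]$ over $\kbar$.
The centralizer of the image of $H$ in a group $\SL_m$, $\SO_m$, or $\Symp_m$
is the determinant one subgroup of a product of at most $m$ general linear, orthogonal, and symplectic groups.
It has at most $2^m$ components.
In an adjoint exceptional group the centralizer is a linear section, so its number of components is bounded.
Thus $\sZ_G(H)$ has at most $c^r$ components.
A simple group has at most 6 outer automorphisms.
Hence $[N:N^0]\le c^r|\Pi|$, where $\Pi$ is the group of permutations of the simple factors of $H$ induced by $N$.

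By a \emph{piece} we mean a nontrivial $H$-isotypic component $E$ of some $V_j$ with $G_j$ large.
Give it the mass $r_j\dim E/\dim V_j$. The total mass is at most $r$.
We have $r_j/\dim V_j\ge9/19$, and $r_j/\dim V_j\ge9/10$ in type $A$.
A piece of dimension 2 is self-dual and of symplectic type, so it cannot occur in an orthogonal $V_j$.
Hence every piece has mass at least $4/3$, except for the planes in the symplectic $V_j$.
These have mass 1, and we call them \emph{light}.

Select all the pieces that are not light.
Suppose that a simple factor of $H$ acts trivially on them and maps trivially to all $G_j$ that are not large.
Not being free, it acts nontrivially on at least two light pieces,
on which the other factors act trivially. For each such factor select one of these pieces.
We have selected at most $3r/4$ pieces out of at most $r$.
So the subgroup of $N$ preserving each selected piece has index at most $r^{3r/4}$.
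This subgroup preserves the set of factors acting nontrivially on a selected piece $E$,
which has at most $\log_2\dim E$ elements.
It also preserves the set of factors mapping nontrivially to a given $G_j$ that is not large,
which has at most 8 elements. These sets cover all the simple factors of $H$.
Since $m!\le2^{2^m}$ and $\sum\dim E\le3r$, we obtain $|\Pi|\le c^r\,r^{3r/4}$.
\end{proof}

\begin{subsec}\emph{Proof of the upper bound in Theorem \ref{t:ss}.}
By Mostow's theorem over $k$, we may conjugate $H$ and $H'$ over $k$ into one Levi subgroup of $G$.
Projecting to this subgroup, we reduce to reductive $G$.
Since $G(\R)=G(k)\cdot G(\R)^0$, we may assume that $H$ and $H'$ are conjugate under $G(\R)^0$.
This group acts through the real points of the simply connected cover of $[G,G]$.
Thus we may assume that $G$ is semisimple and simply connected, of rank at most $r$.

Suppose that $H$ has $f$ free factors, of which $f_j$ lie in $G_j$.
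Their planes are mutually orthogonal, and the product $H_1$ of the other factors acts trivially on them.
Let $G_1\subset G$ be obtained by replacing each $\Symp(V_j)$
with the symplectic group of the orthogonal complement of these planes.
Its rank $r'$ is at most $r-f$, and $H_1\subset G_1$ has no free factor. We have
\[ N=N_f\times\sN_{G_1}(H_1),\qquad (N_f)_\kbar=\textstyle\prod_j\SL_2\wr\Sym_{f_j}. \]
All these subgroups are canonical, and so they are defined over $k$.
By Lemma \ref{l:adj}, torsors under $N_f$ have $\delta\le2\cdot f!$.
By Proposition \ref{p:nofree},
\[ \delta(Y)\le2\cdot f!\cdot(c\,r^{3/4})^{r'}. \]
On the other hand, $r!/f!\ge r(r-1)\cdots(r-r'+1)\ge(r!)^{r'/r}\ge(r/3)^{r'}$.
Hence $\delta(Y)\le2\cdot r!$ as soon as $r\ge(3c)^4$. \qed
\end{subsec}

\section{Lower bounds over a number field}\label{s:lower}

In this section $k$ is a number field. We use the standard construction of generic tori.

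\begin{lemma}[well-known]\label{l:hilbert}
Let $T$ be a maximal $k$-torus of a connected reductive $k$-group $G$.
For $v$ in a finite set of places, let $T_v$ be a maximal torus of $G_{k_v}$.
Then there is a maximal $k$-torus $T'$, conjugate to each $T_v$ over $k_v$,
such that the transporter $Y$ from $T$ to $T'$ satisfies $Y/T=\operatorname{Spec}K_0$
for a field $K_0$ of degree $|W|$ over $k$.
\end{lemma}

\begin{proof}
The scheme $Y/T$ is the fiber over $T'$ of the geometrically irreducible \'etale cover $G/T\to G/\sN_G(T)$.
The base is $k$-rational, and the $G(k_v)$-orbits in its set of $k_v$-points are open.
By Hilbert's irreducibility theorem with weak approximation (Ekedahl \cite{Ek}),
the $k$-points with irreducible fiber are dense in any finite product of these sets.
\end{proof}

\begin{subsec}\emph{End of the proofs of Theorems \ref{t:GL} and \ref{t:gen}.}
By Lemma \ref{l:hilbert}, we may choose $T'$ conjugate to $T$ over $\Omega$.
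Any field $K$ with $Y(K)\ne\varnothing$ contains a copy of $K_0$.
So $d_\Omega(G)\ge|W|$ for every connected reductive $G$, and in particular $d_\Omega(\GL_n)\ge n!$.

Let $G=\SL_n$. Choose a finite place $v$, different from the place defining $\Omega$ if there is one,
and an extension $E/k$ of degree $n$ in which $v$ is inert.
Let $\widetilde T=R_{E/k}\G_m\subset\GL_n$ and $T=\widetilde T\cap\SL_n$.
We may require in addition that $T'=hTh^{-1}$ for some $h\in\GL_n(k_v)$ with $v(\det h)=1$.
Let $\widetilde Y$ be the transporter in $\GL_n$, so that $\widetilde Y/\widetilde T=\operatorname{Spec}K_0$.
By Hilbert's Theorem 90, the tautological point lifts to some $g\in\widetilde Y(K_0)$.
The point $h$ defines an embedding $K_0\to k_v$, under which $g\in h\widetilde T(k_v)$.
Hence $v(\det g)\equiv1\pmod n$.

A point of $Y(K)$ defines an embedding $K_0\subset K$, and it lies in $g\widetilde T(K)$.
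So $\det g$ is a norm from $E\otimes_kK$, and $(\det g)^{[K:K_0]}$ is a norm from $E\otimes_kK_0$.
Taking valuations, we see that $n$ divides $[K:K_0]$. Thus $[K:k]\ge n\cdot n!$. \qed
\end{subsec}

\begin{subsec}\emph{End of the proof of Theorem \ref{t:ss}.}
Let $k\subset\R$ and $r\ge2$. Let $D$ be the quaternion algebra $(-1,-1)_k$.
Let $G$ be the unitary group of the hermitian form $\langle1,\dots,1,-1\rangle$ on $D^r$;
it is of type $C_r$. Let $H=\SL_1(D)^r$ be the diagonal subgroup, and let $N=\sN_G(H)$.
Then $N/H$ is the constant group $\Sym_r$.
The map $N(\R)\to\Sym_r$ is not surjective, because an isometry cannot send a negative line to a positive one.

Take a maximal $k$-torus $T\subset H$. Over $\kbar$, the group $H$ is generated by the long root subgroups of $T$.
Choose $T'$ as in Lemma \ref{l:hilbert}, conjugate to $T$ over $\R$,
and let $H'$ be the $k$-subgroup generated by its long root subgroups.
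Then $H$ and $H'$ are conjugate over $\R$. Let $Y_H$ be their transporter.
The quotient $Y_H/H$ is an image of $\operatorname{Spec}K_0$,
so it is the spectrum of a field $K_1$ of degree $r!$.
Any field $K$ with $Y_H(K)\ne\varnothing$ contains a copy of $K_1$.
If $[K:k]=r!$, then $Y_H\to Y_H/H$ has a section, and so it is surjective on real points.
This is impossible, because over $\R$ this morphism is isomorphic to $N\to\Sym_r$.
Hence $[K:k]\ge2\cdot r!$. \qed
\end{subsec}

\end{document}
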